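\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\myparagraph}[1]{\smallskip\noindent\textbf{#1}}
\newcommand{\Assign}{\textsc{Assign}}
\newcommand{\Merge}{\textsc{Merge}}
\newcommand{\Strike}{\textsc{Strike}}

\begin{document}
\title{Rectilinear Planarity Testing of Plane Series-Parallel Graphs
by an Exchange Argument}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Rectilinear Planarity Testing by an Exchange Argument}
\institute{}
\maketitle

\begin{abstract}
A \emph{rectilinear drawing} of a plane graph respects its embedding and
represents every edge by one horizontal or vertical segment. Didimo,
Kaufmann, Liotta, and Ortali proved that $O(n)$ time suffices to find such
a drawing of an $n$-vertex plane series-parallel graph, or to report that
none exists. We give a short proof of their theorem. Our algorithm
eliminates the faces one by one, and its correctness rests on a single
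exchange argument. It needs neither spirality nor a classification of
components, and it applies unchanged to all connected plane partial
2-trees.
\end{abstract}

\section{Introduction}\label{se:intro}

A \emph{rectilinear drawing} is a crossing-free drawing of a graph in which
every edge is a horizontal or a vertical segment. A \emph{plane} graph,
that is, a planar graph with a given embedding and external face, is
\emph{rectilinear planar} if it has a rectilinear drawing that preserves
both.

When the embedding may be chosen freely, deciding whether a rectilinear
drawing exists is NP-complete~\cite{GT01}. In that setting the problem takes
$O(n^2)$ time for partial 2-trees~\cite{DKLO23b}, and $2^{O(k)}n$ time for
series-parallel graphs with $k$ vertices of degree four~\cite{Ortali26}. For
plane graphs, Tamassia~\cite{Tamassia87} reduces it to a flow problem, which
the algorithm of Borradaile et al.~\cite{BKMNW17} solves in $O(n\log^3 n)$
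time. Linear time is achieved by Rahman et al.~\cite{RNN03} for maximum
degree three and by Frati~\cite{Frati22} for outerplanar graphs.

Didimo, Kaufmann, Liotta, and Ortali~\cite[Theorem~3]{DKLO20} achieve linear
time for plane two-terminal series-parallel graphs. Their proof builds on
the theory of spirality~\cite{DLV98}. It determines the interval of
spiralities of each component in a decomposition tree, and it distinguishes
ten types of parallel components with two children. The journal
version~\cite{DKLO23a} follows the same route and extends it to bend
minimization.

\smallskip
This paper gives a simpler proof of the theorem in~\cite{DKLO20}, in two
steps.

\smallskip\noindent $(i)$ We regard each spare right angle at a vertex as a
\emph{token}, to be sent to an incident face. An exchange argument shows
that this assignment problem can always be reduced at a face that shares
tokens with at most two other faces.

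\smallskip\noindent $(ii)$ The dual graph has no $K_4$ minor, so the faces
can be eliminated in an order in which each has this property when its turn
comes. At most $4n$ reductions decide the problem, and undoing them yields
the angles of a drawing.

\smallskip
Cutvertices and the position of the terminals play no role. Hence the proof
covers every embedding of every connected partial 2-tree, which is the
extension asked for in Problem~OP1 of~\cite{DKLO20}. We use two classical
tools: Tamassia's description of drawings by their angles, also used
in~\cite{DKLO20}, and an elimination order of a partial 2-tree, which takes
the place of the decomposition tree.

Section~\ref{se:preli} states these tools. Section~\ref{se:char} introduces
the tokens and the reductions, and Section~\ref{se:alg} proves the theorem.
Section~\ref{se:open} closes with two questions.

\smallskip
The ingredients have well-known ancestors. The assignment problem is
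Tamassia's network without its bend arcs, with the supplies split into
units. Our reductions adapt the degree-one and degree-two matching rules of
Karp and Sipser~\cite{KS81}, by combining them with the greedy principle of
using the least flexible item first, as in Glover~\cite{Glover67}. We also
point out that the network has bounded treewidth for the graphs studied
here. A linear bound, for partial 2-trees too, can therefore be derived from
the general flow algorithm of Hagerup et al.~\cite{HKNR98}, which relies on
mimicking networks. Our proof invokes no flow or matching algorithm.

\section{Preliminaries}\label{se:preli}

Throughout, $G$ is a connected plane graph with $n\ge 2$ vertices. We assume
that $G$ is simple and has maximum degree at most four, since otherwise it
can be rejected at once. It has $O(n)$ edges and faces.

\myparagraph{Rectilinear Representations.}
The edges at a vertex $v$ divide a small disk around $v$ into $\deg(v)$
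\emph{corners}. Each corner lies in one face, and $\deg(f)$ denotes the
number of corners in the face $f$. A face may contain several corners of the
same vertex. A \emph{rectilinear representation} of $G$ labels each corner
with a positive integer, its angle in units of $90^\circ$, so that:
\begin{itemize}
\item the labels at each vertex sum to $4$;
\item the labels in each face $f$ sum to $2\deg(f)-4$ if $f$ is internal,
and to $2\deg(f)+4$ if $f$ is external.
\end{itemize}

\begin{lemma}[\cite{Tamassia87}]\label{le:tamassia}
$G$ is rectilinear planar if and only if it has a rectilinear
representation. From a representation, a drawing with the same angles can be
computed in $O(n)$ time.
\end{lemma}

\myparagraph{Partial 2-Trees and Their Duals.}
A \emph{2-tree} is built from an edge by repeatedly adding a vertex adjacent
to both ends of an existing edge. The subgraphs of 2-trees, called
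\emph{partial 2-trees}, are exactly the simple graphs with no $K_4$
minor~\cite{WC83}. A \emph{(two-terminal) series-parallel graph} is built
from single edges by series and parallel compositions; it has no $K_4$
minor~\cite{Duffin65}.

Wald and Colbourn complete a partial 2-tree to a 2-tree in linear time.
Peeling degree-two vertices off this 2-tree, until one edge remains, gives
the following form of their result (which is trivial for a single vertex).

\begin{lemma}[\cite{WC83}]\label{le:order}
Given a simple graph with no $K_4$ minor, one can in linear time add edges
to it and order its vertices so that the later neighbors of each vertex form
a clique of size at most two.
\end{lemma}

We shall apply Lemma~\ref{le:order} to the \emph{simple dual} $D$ of $G$.
Its vertices are the faces of $G$, and two distinct faces are adjacent if
they share an edge. If $G$ has no $K_4$ minor, then neither has $D$, because
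planar duality exchanges the deletion and the contraction of an edge, and
$K_4$ is its own dual.

\section{Characterizing Rectilinear Plane Graphs by Tokens}\label{se:char}

We first restate rectilinear planarity as an assignment problem
(Section~\ref{sse:tokens}), and then show how to shrink an instance of this
problem (Section~\ref{sse:rules}). Neither step requires $G$ to be
series-parallel.

\subsection{Tokens and Demands}\label{sse:tokens}

An \emph{instance} consists of an integer \emph{demand} $d(f)$ for each face
$f$ and of a set of \emph{tokens}. Each token $p$ has a \emph{list} $L(p)$,
which is a set of faces; we say that $p$ is \emph{at} $f$ if $f\in L(p)$. A
\emph{solution} sends each token to a face in its list so that every face
$f$ receives exactly $d(f)$ tokens.

The instance $I(G)$ has $4-\deg(v)$ tokens for each vertex $v$, and the list
of each of them is the set of faces incident to $v$. The demand of a face
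$f$ is $\deg(f)-4$ if $f$ is internal and $\deg(f)+4$ if $f$ is external.

\begin{lemma}\label{le:tokens}
$G$ has a rectilinear representation if and only if $I(G)$ has a solution. A
solution can be turned into a representation in $O(n)$ time.
\end{lemma}
\begin{proof}
Given a representation, for each corner with label $a$ send $a-1$ tokens of
its vertex to its face. This uses all $4-\deg(v)$ tokens of each vertex $v$
and gives $d(f)$ tokens to each face $f$. Conversely, given a solution,
start with label $1$ at every corner. For each token of $v$ sent to $f$, add
$1$ to any one corner of $v$ in $f$. The labels at $v$ then sum to $4$, and
those in $f$ sum to $\deg(f)+d(f)$, as required.\qed
\end{proof}

\subsection{Reduction Rules}\label{sse:rules}

We use three rules at a face $f$. The idea of the second is that $f$ may as
well take one of two given tokens, and that we can decide later which one.

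\begin{description}
\item[\normalfont\Assign.] Suppose that $d(f)>0$, that $p$ is a token at
$f$, and that the list of every token at $f$ contains $L(p)$. Delete $p$ and
decrease $d(f)$ by one.

\item[\normalfont\Merge.] Suppose that $d(f)>0$, that $p$ and $q$ are
distinct tokens at $f$, and that the list of every token at $f$ contains
$L(p)$ or $L(q)$. Replace $p$ and $q$ by one token $r$ with
$L(r)=L(p)\cup L(q)$, and decrease $d(f)$ by one.

\item[\normalfont\Strike.] Suppose that $d(f)=0$ and that $p$ is a token at
$f$. Remove $f$ from $L(p)$.
\end{description}

\begin{lemma}\label{le:exchange}
Let $I'$ be obtained from an instance $I$ by one of the rules. Then $I$ has
a solution if and only if $I'$ has one. If the lists have bounded size, a
solution of $I'$ can be turned into a solution of $I$ in $O(1)$ time.
\end{lemma}
\begin{proof}
\Strike{} does not change the set of solutions. Consider the other two
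rules.

Take a solution of $I$. As $d(f)>0$, it sends some token $z$ to $f$. We have
$L(p)\subseteq L(z)$, after possibly swapping the names $p$ and $q$ in the
case of \Merge. Exchange the destinations of $p$ and $z$ (if $z=p$, do
nothing). Since $f\in L(p)\subseteq L(z)$, this is again a solution, and it
sends $p$ to $f$. Now discard $p$ and, in the case of \Merge, let $r$ take
the place and the destination of $q$. The result is a solution of $I'$.

Conversely, take a solution of $I'$. For \Assign, also send $p$ to $f$. For
\Merge, the destination $x$ of $r$ lies in $L(p)$ or in $L(q)$, say in
$L(q)$. Discard $r$, send $q$ to $x$, and send $p$ to $f$. In both cases $f$
receives one more token and the other faces receive as many as before, so we
have a solution of $I$.\qed
\end{proof}

\begin{lemma}\label{le:progress}
Suppose that $d(f)\ge0$, that there is a token at $f$, and that the lists of
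all tokens at $f$ lie in a common set of at most three faces. Then some rule
applies at $f$ and decreases the total size of the lists.
\end{lemma}
\begin{proof}
If $d(f)=0$, use \Strike. Otherwise, consider the inclusion-minimal sets
among the lists of the tokens at $f$. These lists contain $f$ and are drawn
from at most three faces, and among
\[
\{f\},\qquad \{f,g\},\qquad \{f,h\},\qquad \{f,g,h\}
\]
only the middle two sets are incomparable. So there are at most two minimal
sets. If there is one, \Assign{} applies; if there are two, \Merge{}
applies. Every rule decreases the total size of the lists; for \Merge{} this
holds because $f\in L(p)\cap L(q)$.\qed
\end{proof}

\section{Rectilinear Planarity Testing Algorithm}\label{se:alg}

\begin{theorem}\label{th:main}
Let $G$ be a plane series-parallel graph or, more generally, a connected
plane partial 2-tree, with $n$ vertices. In $O(n)$ time one can decide
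whether $G$ is rectilinear planar and, if it is, compute a rectilinear
representation and a rectilinear drawing of $G$.
\end{theorem}
\begin{proof}
By Lemmas~\ref{le:tamassia} and~\ref{le:tokens}, it suffices to solve
$I(G)$. Reject if some demand is negative; the rules never create a negative
demand. Apply Lemma~\ref{le:order} to the simple dual $D$, obtaining a
supergraph $D^+$ and an order of the faces. A face $f$ and its later
neighbors in $D^+$ form a clique $K_f$ of size at most three.

\smallskip\noindent\textsf{Testing Algorithm.}
Process the faces in order, as follows.
\begin{quote}
While there is a token at the current face $f$, apply a rule at $f$. When no
token is at $f$, reject if $d(f)>0$, and otherwise declare $f$
\emph{finished}.
\end{quote}
After the last face, accept if and only if no token remains.

We maintain the invariant that \emph{every list is a (possibly empty) clique
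of $D^+$ containing no finished face}. This holds initially. Indeed, only a
vertex of degree at most three has tokens. Any two of its corners are
consecutive, so their faces are equal or share an edge.

Suppose that the invariant holds while $f$ is processed. All earlier faces
are finished, so the list of each token at $f$ is a subset of $K_f$. Hence,
by Lemma~\ref{le:progress}, a rule applies as long as such a token exists.
Any list that the rule creates or changes is again a subset of the clique
$K_f$, and $f$ is declared finished only when no list contains it. Thus the
invariant is preserved.

By Lemma~\ref{le:exchange}, the current instance is always solvable exactly
when $I(G)$ is. If we reject at $f$, then $f$ has positive demand and lies
in no list, so there is no solution. If all faces become finished, then all
demands are zero and all lists are empty, so there is a solution exactly
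when no token remains. The answer is therefore correct.

For the running time, note that the lists initially have total size at most
\[
\sum_{v}\deg(v)\,\bigl(4-\deg(v)\bigr)\le 4n ,
\]
so at most $4n$ rules are applied. Store each token with a nonempty list in
a bucket attached to the earliest face in that list. When the turn of $f$
comes, its bucket holds exactly the tokens at $f$. Distribute them into at
most four stacks according to their lists. Looking at which stacks are
nonempty, we can select and apply a rule in $O(1)$ time. A token created by
\Merge{} is pushed on its stack, and a token changed by \Strike{} moves to
its new bucket, if any. Tokens enter buckets only at the start or through
\Strike, so all the distributions together take $O(n)$ time. Building
$I(G)$, $D$, and the order also takes $O(n)$ time.

\smallskip\noindent\textsf{Construction Algorithm.}
Record each rule application, with the tokens and the lists involved. If the
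test accepts, the empty assignment solves the final instance. Undo the rules
in reverse order, updating the solution by Lemma~\ref{le:exchange}. Since
lists have size at most three, this gives a solution of $I(G)$ in $O(n)$
time. Lemma~\ref{le:tokens} turns it into a representation, and
Lemma~\ref{le:tamassia} into a drawing.\qed
\end{proof}

Table~\ref{ta:example} traces the algorithm on three paths with common ends
and lengths $3,2,3$, from left to right. The internal faces are $f$ and $g$,
and the external face is $h$. When the rules are undone, the merged token
has destination $h$, so its constituent with list $\{f,g\}$ is sent to $f$.
The inner vertex of the middle path thus sends one token to $f$ and one to
$g$, and all other tokens go to $h$. The drawing is a rectangle cut in two
by the middle path.

\begin{table}[tb]
\centering
\caption{A run with face order $f,g,h$. An entry such as $2\,fg$ stands for
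two tokens with list $\{f,g\}$.}\label{ta:example}
\renewcommand{\arraystretch}{1.2}
\setlength{\tabcolsep}{6pt}
\begin{tabular}{|l|l|c|}
\hline
Step & Tokens afterwards & $d(f),d(g),d(h)$\\
\hline
Start & $2\,fg,\ 4\,fh,\ 4\,gh,\ 2\,fgh$ & $1,1,10$\\
\Merge{} at $f$ & $1\,fg,\ 3\,fh,\ 4\,gh,\ 3\,fgh$ & $0,1,10$\\
\Strike{} at $f$, 7 times & $1\,g,\ 3\,h,\ 7\,gh$ & $0,1,10$\\
\Assign{} at $g$ & $3\,h,\ 7\,gh$ & $0,0,10$\\
\Strike{} at $g$, 7 times & $10\,h$ & $0,0,10$\\
\Assign{} at $h$, 10 times & none & $0,0,0$\\
\hline
\end{tabular}
\end{table}

\section{Conclusions and Open Problems}\label{se:open}

One exchange argument, applied along an elimination order of the dual, gives
a linear-time rectilinear planarity test for plane series-parallel graphs
and for connected plane partial 2-trees. We leave two questions.

\smallskip\noindent\textsf{OP1.} Bend minimization for plane series-parallel
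graphs also takes linear time~\cite{DKLO23a}. Does that result have an
equally short proof?

\smallskip\noindent\textsf{OP2.} If a face has three later neighbors, its
tokens may have three minimal lists, and then neither \Assign{} nor \Merge{}
applies. Are there similarly simple rules for larger classes of plane
graphs?

\end{document}
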